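\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\title{Fat minors in graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\tw}{tw}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{abstract}
We show that the fat minor conjecture of Georgakopoulos and Papasoglu
holds, for every finite excluded minor, in graphs of polynomial growth.
In arbitrary graphs on $n$ vertices it holds with distortion $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

If a graph is quasi-isometric to a graph with no $H$ minor, then it
contains no model of $H$ whose parts are all very far apart.
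Georgakopoulos and Papasoglu~\cite{GP} conjectured the converse: a graph
with no such `fat' model of a finite graph $H$ is quasi-isometric,
quantitatively, to a graph with no $H$ minor. Davies, Hickingbotham,
Illingworth and McCarty~\cite{DHIM} showed that this is false in general.
Here we prove it, for every $H$, in graphs of polynomial growth. We also
prove that in all finite graphs it fails by at most a subpolynomial
factor.

The conjecture matters because it would carry the theory of graph minors
over to coarse geometry. It is known for some special graphs $H$, among
them cycles and stars~\cite{GP}, $K_4$~\cite{AJKW} and
$K_{2,t}$~\cite{ADG1}. It fails for $K_{2,2,2}$ and $K_6$~\cite{ADG2}, and
for a large grid it fails even if the target graph need only exclude some
larger minor~\cite{AD}. These counterexamples are built on graphs of
Nguyen, Scott and Seymour~\cite{NSS}, which contain deep binary trees.
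Quasi-isometries to planar graphs have been found for finitely presented
groups that exclude a fat minor~\cite{MacManus}, and for string
graphs~\cite{CCTZ,Davies}. For general graphs and general $H$, recent work
recovers particular consequences of excluding a minor, such as balanced
separators~\cite{BLPP} and bounded Assouad--Nagata dimension~\cite{HIMW},
but does not give a quasi-isometry to a graph that excludes a minor.

We use the following terminology. A connected graph $G$ is regarded as a
geodesic metric space $(G,d)$ with edges of length one. For $K \geq 1$, a
{\em $K$-fat model} of a finite graph $H$ in $G$ consists of a connected
subgraph $B_v$ for each vertex $v$ of $H$, and a path $P_{uv}$ from $B_u$
to $B_v$ for each edge $uv$. Any two of these sets must be at distance at
least $K$, unless they correspond to an edge and one of its ends. If such
a model exists, then $H$ is a {\em $K$-fat minor} of $G$.

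We say that $G$ is {\em $r$-quasi-isometric} to a graph $Q$ if there is a
map $\pi: V(G) \to V(Q)$, whose image comes within $r$ of every vertex of
$Q$, such that
\[
 r^{-1} d(x,y) - r \leq d_Q(\pi(x),\pi(y)) \leq r\, d(x,y) + r
 \quad \text{for all } x,y \in V(G).
\]
Balls are closed and centered at vertices. Throughout, $\cH$ is a finite,
non-empty set of finite graphs, and $h$ is the number of vertices of one
of its members.

Our theorem needs a volume bound on only one scale.

\begin{thm}\label{thm-main}
 For each $\cH$ and each integer $p \geq 1$ there is a constant
 $A = A(\cH,p) \geq 1$ with the following property. Let $G$ be a connected
 graph with no $K$-fat minor in $\cH$, and suppose that, for some $r>0$,
 every ball of radius $r$ in $G$ has at most $(r/AK)^p$ vertices. Then $G$
 is $r$-quasi-isometric to a graph with no minor in $\cH$.
\end{thm}

Applying this with exponent $p+1$ and $r = C(AK)^{p+1}$ gives the first
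corollary below. Taking $p \geq 1/\eps$ and $r = AKn^{1/p}$ gives the
second.

\begin{cor}\label{cor-poly}
 Let $G$ be a connected graph, finite or infinite, in which every ball of
 radius $r \geq 1$ has at most $Cr^p$ vertices. If $G$ has no $K$-fat
 minor in $\cH$, then $G$ is $r_0$-quasi-isometric to a graph with no
 minor in $\cH$, where $r_0 = r_0(\cH,K,C,p)$.
\end{cor}

\begin{cor}\label{cor-finite}
 For every $\eps>0$, each connected graph with $n$ vertices and no $K$-fat
 minor in $\cH$ is $AKn^\eps$-quasi-isometric to a graph with no minor in
 $\cH$, where $A = A(\cH,\eps)$.
\end{cor}

By the counterexamples above, the growth hypothesis cannot be dropped from
Corollary~\ref{cor-poly}, and $n^\eps$ cannot be replaced by a constant in
Corollary~\ref{cor-finite}.

The proof begins with a weighted Voronoi decomposition of $G$ in which
boundedly many centers are nearly tied at each point
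(Lemma~\ref{lem-net}). Growth is used only here. We then try to join the
centers of neighboring cells by short paths through nearby centers,
without creating a minor in $\cH$. If this is impossible, we construct a
fat minor, one center at a time (Proposition~\ref{prop-main}). The
difficulty is that a cell may have far too many neighbors for the paths
leading to them to be kept apart; a comb already shows this. We prove that
at each stage there is some center for which only boundedly many of these
paths matter (Proposition~\ref{prop-few}). This step uses the labelled
graph minor theorem of Robertson and Seymour~\cite{RS} and an irrelevant
vertex theorem of Baste, Sau and Thilikos~\cite{BST}.

\section{Main Results}
\label{sec-main}

Let $G$ be connected and locally finite, and let $C$ be a non-empty set of
vertices, called {\em centers}, with bounded real weights $w_c$. For
$c \in C$ and any point $x \in G$, put
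\[
 \phi_c(x) = d(x,c) - w_c, \qquad
 s_c(x) = \phi_c(x) - \min_{b \in C} \phi_b(x).
\]
The function $s_c$ is non-negative and $2$-Lipschitz, and its zero set is
the Voronoi cell of $c$. We call $C$ an {\em $(m,\Lambda,r)$-net} if:
\begin{enumerate}
 \item[(N1)] For each point $x \in G$, at most $m$ centers $c$ have
  $s_c(x) \leq \Lambda$, and all of them lie within $r/2$ of $x$.
 \item[(N2)] For distinct centers $b$ and $c$, we have $s_b(c) > \Lambda$.
\end{enumerate}
Note that (N2) implies $s_c(c)=0$.

The next proposition turns a net into a quasi-isometry. It is essential
that the constant $\alpha$ does not depend on $r$.

\begin{prop}\label{prop-main}
 For each $\cH$ and $m$ there is $\alpha = \alpha(\cH,m) \geq 1$ such that
 the following holds. If a connected, locally finite graph $G$ has no
 $K$-fat minor in $\cH$, and has an $(m,\alpha K,r)$-net with $r \geq m$,
 then $G$ is $r$-quasi-isometric to a graph with no minor in $\cH$.
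\end{prop}

Nets are supplied by the volume bound.

\begin{lem}\label{lem-net}
 Let $\Lambda \geq 1$, and let $p \geq 1$ be an integer. If every ball of
 radius $r$ in a connected graph $G$ has at most $(r/200p\Lambda)^p$
 vertices, then $G$ has a $(2p,\Lambda,r)$-net.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 Let $\alpha = \alpha(\cH,2p)$ and $A = 200p\alpha$. Every ball contains a
 vertex, so $r \geq AK \geq 2p$; in particular, $G$ is locally finite.
 Lemma~\ref{lem-net} gives a $(2p,\alpha K,r)$-net, and
 Proposition~\ref{prop-main} applies.
\end{proof}

To prove the lemma we use the exponential weights of Miller, Peng and
Xu~\cite{MPX}, together with the Lov\'asz Local Lemma. Related
constructions appear in work of Filtser~\cite{Filtser} and of Bernshteyn
and Yu~\cite{BY}.

\begin{proof}[Proof of Lemma~\ref{lem-net}]
 Set $V = (r/200p\Lambda)^p \geq 1$, and
 \[
  m = 2p, \qquad \mu = 4\Lambda, \qquad R = r/4, \qquad
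  \beta = \log(6V)/R.
 \]
 Then $R = 50p\Lambda V^{1/p} \geq \mu+1$. The inequality
 $\log(6V) \leq m(6V)^{1/m}$ gives $\beta\mu \leq (6V)^{-1/m}$.

 Give the vertices $v$ of $G$ independent exponential weights $w_v$ of
 rate $\beta$, and let $\phi_v(x) = d(x,v)-w_v$. Call a vertex $x$
 {\em bad} if $w_x > R$, or if more than $m$ of the numbers $\phi_v(x)$,
 for $v \in B(x,R+\mu)$, are within $\mu$ of their minimum. The first
 event has probability $1/6V$. For the second, condition on which $m$
 vertices give the smallest numbers, and on the weights of all other
 vertices. As the exponential distribution has no memory, these $m$ numbers
 lie below the next one by at least independent exponential amounts. So the
 second event has probability at most $(\beta\mu)^m \leq 1/6V$.

 Thus $x$ is bad with probability at most $1/3V$, and this event depends
 only on the weights in $B(x,r/2)$. By the Local Lemma, for any finite set
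 of vertices we can choose weights so that none of them is bad. Round the
 weights down and apply compactness. We obtain integer weights in $[0,R]$
 such that, for every vertex $x$, at most $m$ vertices $v$ satisfy
 \begin{equation}\label{eq-ties}
  \phi_v(x) \leq \min_{u \in V(G)} \phi_u(x) + \mu - 1,
 \end{equation}
 and all of them lie in $B(x,R+\mu)$. (Outside this ball
 $\phi_v(x) > \mu$, whereas $\phi_x(x) \leq 0$.)

 Say that distinct vertices $u$ and $v$ {\em clash} if
 $d(u,v) \leq |w_u-w_v| + \Lambda$. Go through the possible weights in
 decreasing order, each time adding to $C$ a maximal set of vertices of
 that weight which creates no clash in $C$. The absence of clashes gives
 (N2). Every vertex $v \notin C$ clashes with some $c \in C$ of at least
 the same weight, and then $\phi_c \leq \phi_v + \Lambda$ everywhere. So
 restricting to $C$ raises the minimum by at most $\Lambda$.

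 Finally, suppose that $s_c(y) \leq \Lambda$, and let $x$ be a vertex
 nearest to the point $y$. Then $s_c(x) \leq \Lambda+1$, and $v=c$
 satisfies \eqref{eq-ties} because $2\Lambda+1 \leq \mu-1$. This gives
 (N1).
\end{proof}

\section{Networks and the proof of Proposition~\ref{prop-main}}
\label{sec-networks}

We first describe the problem of joining centers in combinatorial terms.

A {\em network} consists of a finite graph $F$, a finite set $S$ disjoint
from $V(F)$, and a finite family of {\em demands}. Each demand has two
distinct {\em ends} in $V(F) \cup S$, at least one of them in $S$. It also
has a {\em list} $L \subset S$, which contains those ends that lie in $S$.
A {\em route} for the demand is a path between its ends in the complete
graph on its list and ends. A {\em routing} chooses a route for every
demand. Its {\em routed graph} has vertex set $V(F) \cup S$, and its edges
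are those of $F$ and of the routes. The network is {\em forcing} if every
routed graph has a minor in $\cH$.

A {\em minor} of a network has the same set $S$, and is obtained by
replacing $F$ with a minor of $F$ and deleting some demands. If a
surviving demand has an end in $F$, then that end must lie in a branch
set, and it is moved to the corresponding vertex. If the minor is forcing,
then so is the network formed by $F$, $S$ and the surviving demands.

The {\em shadow} of a network is the graph on $V(F) \cup S$ obtained from
$F$ by making the list and ends of each demand into a clique. A graph is
{\em $\kappa$-sparse} if it has no subgraph that is obtained from a simple
graph $J$ with more than $\kappa|V(J)|$ edges by subdividing each edge at
most once. A network is {\em $\kappa$-sparse} if the shadows of all its
minors are. We take $\kappa$ to be a positive integer.

\begin{prop}\label{prop-few}
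 For each $\cH$ and $\kappa$ there is an integer $N = N(\cH,\kappa)$ with
 the following property. From any $\kappa$-sparse forcing network with
 $S \neq \emptyset$ we can delete demands so that the network is still
 forcing, and some $b \in S$ lies in the lists of at most $N$ demands.
\end{prop}

This is proved in Section~\ref{sec-labelled}.

Now let $G$ be as in Proposition~\ref{prop-main}. Replacing subsets of $G$
by the smallest subgraphs containing them lowers distances by at most $2$.
So, after replacing $K$ by $3K$, we may assume that no member of $\cH$ has
a $K$-fat model even when the sets $B_v$ and $P_{uv}$ are allowed to be
arbitrary path-connected sets, with $P_{uv}$ meeting $B_u$ and $B_v$.

By Mader's theorem~\cite{Mader}, there is an integer $\kappa_0$ such that
every finite graph $J$ with more than $\kappa_0|V(J)|$ edges contains a
subdivision of $K_h$ in which each edge has become a path of length at
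least four. We set
\begin{gather*}
 \kappa = 4^m\kappa_0, \qquad N = N(\cH,\kappa), \qquad
 \rho = 10^{2N^2+1}, \qquad D = \rho+1, \\
 \Delta = KD^{m+1}, \qquad \lambda = (4N+10)\Delta, \qquad
 \Lambda = 3\lambda.
\end{gather*}
The ratio $\Lambda/K$ depends only on $\cH$ and $m$, and it determines
$\alpha$. Fix an $(m,\Lambda,r)$-net $C$.

Along a geodesic towards a center $c$, the function $\phi_c$ decreases at
unit speed, and no $\phi_b$ decreases faster. Hence, if $y$ lies on a
geodesic from $x$ to $c$, then
\begin{equation}\label{eq-mono}
 s_c(y) \leq s_c(x), \quad \text{and} \quad
 s_b(y)-s_c(y) \geq s_b(x)-s_c(x) \ \text{ for all } b \in C.
\end{equation}
Also, by (N2), for distinct centers $b$ and $c$ we have
\begin{equation}\label{eq-private}
 s_b(y) \leq \lambda \implies d(y,c) > \lambda.
\end{equation}

In the rest of this section, $V(F)$ and $S$ are sets of centers: those
that have been treated, and those that have not. We stretch the metric
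near the treated centers. Let $\nu(x) \leq m$ be the number of
$a \in V(F)$ with $s_a(x) \leq \Lambda$, and let $d_F$ be the geodesic
metric on $G$ whose length element is $D^{\nu(x)-m}/K$ times the original
one. Then
\begin{equation}\label{eq-metric}
 d_F(x,y) \geq 1 \implies d(x,y) \geq K, \qquad
 d_F(x,y) \leq D \implies d(x,y) \leq \Delta.
\end{equation}
Metric terms refer to $d$ unless $d_F$ is mentioned.

A {\em layout} of such a network is a family of compact, path-connected
subsets of $G$, called bodies, ports, heads and legs, that satisfies the
following conditions.
\begin{enumerate}
 \item[(L1)] Each $a \in V(F)$ has a {\em body} $B_a \ni a$ and finitely
  many {\em ports}, which are arcs starting on $B_a$. On all these sets
  $s_a \leq \lambda$. Each port is designated either as {\em open}, or as
  {\em joined} to one other body, which contains its final point. For each
  edge of $F$, a port of one end is joined to the body of the other.
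 \item[(L2)] Each demand has an {\em origin} $x \in G$. Its list is
  $\{c \in S : s_c(x) \leq \lambda\}$, and $s_a(x) \leq \lambda$ for both
  its ends $a$. It has a {\em head} of diameter at most $\Delta$. For each
  end $c \in S$ it has a {\em leg}: a geodesic from a point of the head to
  $c$, on which $s_c=0$ and $s_b \geq s_b(x)-2$ for all $b \in C$. If it
  has an end $a \in V(F)$, then it is assigned an open port of $a$ whose
  final point lies in the head.
 \item[(L3)] Any two of the bodies and ports are at $d_F$-distance at
  least $1$, except for a port and a body that it starts on or is joined
  to.
 \item[(L4)] Every head and leg is at $d_F$-distance at least $D$ from
  every body and port, except for the head of a demand and the port
  assigned to that demand.
\end{enumerate}
Several demands may be assigned the same port. Heads and legs may meet one
another in any way. Deleting demands preserves all four conditions.

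For a set $u \subset V(F)$ that is connected in $F$, let $T_u$ be the
union of the bodies of its members and the ports that join one of these
bodies to another. By (L1), (L3) and \eqref{eq-metric}, these sets and the
ports between them give a $K$-fat model of any minor of $F$.

\begin{lem}\label{lem-sparse}
 A network that has a layout is $\kappa$-sparse.
\end{lem}

\begin{proof}
 Let $P$ be the shadow of a minor of the network. We view its vertices as
 disjoint sets of centers, namely branch sets in $F$ and singletons from
 $S$. For a singleton $u=\{c\}$ from $S$, let $T_u = \{c\}$. By (L3) and
 \eqref{eq-private}, the sets $T_u$ are pairwise at distance at least $K$.

 For each edge $uv$ of $P$ there are centers $a \in u$ and $c \in v$, and a
 point $x$, with $s_a(x), s_c(x) \leq \lambda$: take the final point of a
 port, or the origin of a demand. Let $T_{uv}$ be the union of geodesics
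 from $x$ to $a$ and to $c$. It meets $T_u$ and $T_v$. Let $Z_{uv}$ be the
 set of vertices of $P$ that contain a center $b$ with
 $s_b(x) \leq \Lambda$. Then $u,v \in Z_{uv}$ and $|Z_{uv}| \leq m$.

 If a point $y$ with $s_b(y) \leq \lambda$ is within $K$ of $T_{uv}$, then
 \eqref{eq-mono} gives $s_b(x) \leq 2\lambda+2K \leq \Lambda$. Now each
 point of $T_w$ has $s_b \leq \lambda$ for some $b \in w$, and each point
 of $T_{ww'}$ has $s_b \leq \lambda$ for some $b \in w \cup w'$. Therefore
 \begin{equation}\label{eq-conflict}
 \begin{aligned}
  d(T_{uv},T_w) &\geq K && \text{if } w \notin Z_{uv}, \\
  d(T_{uv},T_{ww'}) &\geq K && \text{if } w,w' \notin Z_{uv}.
 \end{aligned}
 \end{equation}

 Suppose that $P$ is not $\kappa$-sparse, and let $J$ witness this. Each
 edge $e$ of $J$ corresponds to a path in $P$ with one or two edges. Let
 $Z_e$ be the union of the sets $Z_{uv}$ over these edges. Color the
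 vertices of $P$ red independently with probability $\frac12$, and call
 $e$ {\em good} if the red vertices in $Z_e$ are exactly the vertices of
 its path. This has probability at least $4^{-m}$, so some coloring has
 more than $\kappa_0|V(J)|$ good edges. The paths of the good edges then
 contain a subdivision $\Sigma$ of $K_h$, made up of whole such paths, in
 which each edge of $K_h$ has length at least four.

 All vertices of $\Sigma$ are red. So, for an edge $uv$ of $\Sigma$, every
 vertex of $\Sigma$ in $Z_{uv}$ is within distance one of $\{u,v\}$ in
 $\Sigma$. By \eqref{eq-conflict}, two vertices or edges that are at
 distance at least two in $\Sigma$ have sets $T$ at distance at least $K$.
 For each vertex of $K_h$, take the union of the sets $T$ over its closed
 star in $\Sigma$. For each edge of $K_h$, take the union over the subpath
 formed by its internal vertices. This is a $K$-fat model of $K_h$, and it
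 contains a $K$-fat model of a member of $\cH$, a contradiction.
\end{proof}

We next show how to treat one center. Its body absorbs the demands that
come close to it, and keeps a definite distance from the others. Later
centers then work on a smaller scale nearby. The device of joining sets
that nearly touch, on a decreasing sequence of scales, is used by Mackay
in doubling spaces~\cite[Lemma 3.1]{Mackay}. Here the bound $N$ and
condition (N1) take the place of doubling.

\begin{lem}\label{lem-step}
 Suppose that a forcing network has a layout, and that $b \in S$ lies in
 the lists of at most $N$ demands. Then there is a forcing network with a
 layout in which $V(F)$ and $S$ are replaced by $V(F) \cup \{b\}$ and
 $S \setminus \{b\}$.
\end{lem}

\begin{proof}
 The {\em support} of a demand is the union of its head and legs. We grow
 a connected set $B$ by {\em capturing} demands. To begin, capture all
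 demands that have $b$ as an end, and let $B$ be the union of $\{b\}$,
 their heads, and their legs to $b$. Then repeat the following step for as
 long as possible. If the support of an uncaptured demand contains a point
 $z$ with $d_F(z,B) \leq \rho$, capture that demand. Add to $B$ a
 $d_F$-shortest path from $z$ to $B$, and the head of the demand. If $z$
 is on a leg, also add the part of that leg from its start to $z$.

 After $j$ steps we have $s_b \leq (4j+2)\Delta$ on $B$. Indeed, this is
 true for $j=0$. In each step, the shortest path and the head each raise
 the bound by at most $2\Delta$, while $s_b$ is non-decreasing along a leg
 by \eqref{eq-mono}. If a demand with origin $x$ is captured in step
 $j \leq N+1$, then it has a leg starting in $B$, so (L2) gives
 \[ s_b(x) \leq (4N+6)\Delta + 2 \leq \lambda. \]
 Hence $b$ is in its list. It follows that there are at most $N$ steps,
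 that every captured demand has $b$ in its list, and that at the end
 \begin{equation}\label{eq-zone}
  d_F(y,B) \leq 2\rho \implies s_b(y) \leq (4N+6)\Delta \leq \lambda.
 \end{equation}

 We now define the new network. Move $b$ from $S$ to $V(F)$, and remove it
 from the lists of the uncaptured demands. Replace each captured demand,
 with list $L$, as follows. If it has an end $a$ in the old graph $F$, add
 the edge $ab$ to $F$. For each of its ends $c \in S \setminus \{b\}$, add
 a demand with ends $b$ and $c$, list $L \setminus \{b\}$, and the same
 origin. In any new routed graph, each end of a captured demand is
 connected to $b$ using only the list and ends of that demand. So every
 new routed graph contains an old one, and the new network is forcing.

 It remains to build its layout. Write $f(y) = d_F(y,B)$. Consider a leg
 of a captured demand that leads to a center $c \neq b$. It starts in $B$,
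 and $f(c)>\rho$ by \eqref{eq-zone} and (N2). Call its last point with
 $f=\rho$ an {\em exit}. The part of the leg from the exit to $c$ will be
 the leg of the corresponding new demand.

 There are at most $2N$ exits. So for some
 $\sigma \in \{1,10,10^2,\ldots,10^{2N^2}\}$, no two exits have their
 $d_F$-distance in $(\sigma,10\sigma]$. Being within $d_F$-distance
 $\sigma$ is then an equivalence relation on exits. For each class, choose
 a representative $z$ and a $d_F$-shortest path $g:[0,\rho] \to G$ from
 $z$ to $B$, parametrized so that $f(g(t)) = \rho-t$. Divide it into three
 parts:
 \begin{itemize}
  \item $g[0,2\sigma]$, together with $d_F$-geodesics from $z$ to the
   other exits in the class, is the head of each new demand whose exit is
   in the class;
  \item $g[2\sigma,3\sigma]$, with final point $g(2\sigma)$, is an open
   port of $b$, assigned to these demands;
  \item $g[3\sigma,\rho]$ is part of the body of $b$.
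 \end{itemize}
 The body $B_b$ is the union of $B$ and all the parts of the third kind.
 Each old port that was assigned to a captured demand has its final point
 in $B$, and we declare it joined to $B_b$. No such port is assigned to an
 uncaptured demand, since the head of that demand would meet $B$. The
 uncaptured demands keep their heads, legs and ports.

 Conditions (L1) and (L2) now follow from \eqref{eq-metric} and
 \eqref{eq-zone}. In (L3) and (L4), pairs of old sets need no checking,
 because the new metric is at least as large as $d_F$. The same goes for a
 shortened leg and an old body or port. Every other pair involves $B_b$, a
 new port or a new head. We claim that each such pair, apart from the
 stated exceptions, is at distance at least $1$ in the old metric $d_F$.

 Each point of $B_b$ is either $b$, or within $d_F$-distance $\rho$ of the
 support of a captured demand. So, by (L4) and \eqref{eq-private}, $B_b$
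 is at $d_F$-distance at least $D-\rho=1$ from every old body, and from
 every old port not now joined to it. The head and port of a class lie
 within $3\sigma \leq \rho$ of its representative, which is on an old leg.
 Hence they are at $d_F$-distance at least $1$ from all old bodies and
 ports, and at least $4\sigma$ from the head and port of any other class.
 The remaining pairs are separated by $f$: we have $f \leq \rho-3\sigma$
 on $B_b$ and $f \leq \rho-2\sigma$ on the new ports, while
 $f \geq \rho-2\sigma$ on the new heads, and $f \geq \rho$ on the
 shortened legs and the uncaptured supports. This proves the claim, and
 with it (L3).

 Finally, $s_b \leq \lambda$ on $B_b$ and on the new ports and heads. A
 path of $d_F$-length $1$ that starts on one of these sets therefore stays
 where $s_b \leq \lambda+2\Delta \leq \Lambda$. In this region the new
 length element is $D$ times the old one. So the pairs covered by the
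 claim are at distance at least $D$ in the new metric, which gives (L4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
 We first show, by induction on $|S|$, that no network with a layout is
 forcing. If $S$ is empty there are no demands, and $F$ has no minor in
 $\cH$ because all its minors are $K$-fat minors of $G$. If $S$ is not
 empty and the network is forcing, then Lemma~\ref{lem-sparse},
 Proposition~\ref{prop-few} and Lemma~\ref{lem-step} produce a forcing
 network with a layout and a smaller set $S$. This is impossible by
 induction.

 For each vertex $x$ of $G$, choose a center $\pi(x)$ with
 $s_{\pi(x)}(x)=0$. By (N2), $\pi$ fixes every center. For each edge $xy$
 with $\pi(x) \neq \pi(y)$, create a demand with ends $\pi(x)$ and
 $\pi(y)$, origin $x$, and list $\{c \in C : s_c(x) \leq \lambda\}$. Its
 head is the edge $xy$, and its legs are geodesics from $x$ to $\pi(x)$
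 and from $y$ to $\pi(y)$. These satisfy (L2) by \eqref{eq-mono}.

 For any finite $S \subset C$, the demands whose lists lie in $S$ form a
 network with $F$ empty; there are finitely many of them by (N1). This
 network has a layout, so it is not forcing. Each demand has finitely many
 routes, and a model of a finite graph lies in a finite subgraph. By
 compactness, we can route all the demands so that the resulting graph $Q$
 on $C$ has no minor in $\cH$.

 Every list has at most $m$ elements, so
 $d_Q(\pi(x),\pi(y)) \leq m\,d(x,y)$ for all vertices $x$ and $y$. By
 (N1), we have $d(x,\pi(x)) \leq r/2$, and adjacent vertices of $Q$ are
 within distance $r$ in $G$. Hence $d(x,y) \leq r\,d_Q(\pi(x),\pi(y)) + r$.
 Since $\pi$ is onto and $m \leq r$, the graph $G$ is $r$-quasi-isometric
 to $Q$.
\end{proof}

\section{Labelled minors and the proof of Proposition~\ref{prop-few}}
\label{sec-labelled}

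We will show that a minimal forcing network has size linear in $|S|$. All
graphs in this section are finite and simple.

In a {\em labelled graph}, each vertex carries a subset, possibly empty,
of a fixed finite set of labels. We say that $O$ is a {\em labelled minor}
of $\Gamma$ if it has a minor model in $\Gamma$ in which each label of
each vertex of $O$ occurs somewhere in the corresponding branch set. The
first result we need is due to Robertson and Seymour~\cite{RS}; for this
formulation see~\cite[Theorem 1.1]{PTW}.

\begin{thm}[Robertson--Seymour]\label{thm-wqo}
 In any infinite sequence of labelled graphs over a fixed finite set of
 labels, some term is a labelled minor of a later term.
\end{thm}

A {\em piece} is a pair $(\Pi,B)$, where $\Pi$ is a labelled graph and
$B \subset V(\Pi)$. A {\em host} of the piece is a labelled graph $\Gamma$
that contains $\Pi$ as an induced subgraph, with the same labels, such
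that no vertex of $\Pi - B$ has a neighbor outside $\Pi$.

\begin{thm}[Baste--Sau--Thilikos]\label{thm-irrelevant}
 For all $q$ and $k$ there is a constant $c$ with the following property.
 Let $(\Pi,B)$ be a piece without labels such that $\Pi$ has no $K_q$
 minor, and has treewidth $\tw(\Pi) > c\sqrt{|B|+1}$. Then there is a
 vertex $v$ of $\Pi-B$ such that, for every host $\Gamma$, every minor of
 $\Gamma$ with at most $k$ vertices is a minor of $\Gamma-v$.
\end{thm}

This combines two results from~\cite[Sections 4--6]{BST}. The first bounds
the treewidth by a constant times $\max\{1,\sqrt{|B|}\}$ if $B$ `affects'
every large homogeneous flat wall. The second finds an irrelevant vertex
in any such wall that $B$ does not affect, whatever graph is glued along
$B$.

Baste, Sau and Thilikos deduce that a piece can be replaced by an
equivalent one of size linear in $|B|$. We need a variant with labels, in
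which the replacement is a minor of the original.

Fix $k \geq 1$, and a set of $\ell \geq 1$ labels. Let $\Pi'$ be a
labelled minor of $\Pi$, with a model in which the vertices of $B$ lie in
distinct branch sets. We can then regard $B$ as a subset of $V(\Pi')$, and
replace $\Pi$ by $\Pi'$ in any host $\Gamma$ to get a labelled graph
$\Gamma'$. We call $\Pi'$ a {\em reduction} of the piece if it has fewer
vertices than $\Pi$ and, for every host $\Gamma$, either $\Gamma'$ has a
$K_h$ minor, or every labelled minor of $\Gamma$ with at most $k$ vertices
is a labelled minor of $\Gamma'$.

\begin{lem}\label{lem-linear}
 There is $M = M(h,k,\ell)$ such that every piece $(\Pi,B)$ with no $K_h$
 minor and no reduction has $|V(\Pi)| \leq M(|B|+1)$.
\end{lem}

\begin{proof}
 Call such a piece {\em irreducible}, and write $t = |B|$.

 We first show that, for each fixed $t$, irreducible pieces have bounded
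 size. If not, take a sequence of them with increasing numbers of
 vertices, and mark the vertices of $B$ with $t$ new labels, one each.
 After passing to a subsequence, they all have the same labelled minors
 with at most $k+t$ vertices. By Theorem~\ref{thm-wqo}, some term $\Pi'$
 is a labelled minor of a later term $\Pi$. We check that it is a
 reduction.

 Consider a model of a labelled graph $O$, with at most $k$ vertices, in a
 host $\Gamma$ of $\Pi$. Take the components of the intersections of its
 branch sets with $\Pi$, together with the unused vertices of $B$. Each of
 these sets meets $B$ or is a whole branch set, so there are at most $k+t$
 of them. Contracting them, and keeping all their labels and the edges
 between them, gives a labelled minor of $\Pi$. This is also a labelled
 minor of $\Pi'$. The new labels ensure that each vertex of $B$ lies in
 corresponding branch sets of the two models. So we may substitute one
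 model for the other, and we obtain $O$ in $\Gamma'$. Thus $\Pi'$ is a
 reduction, a contradiction.

 Next we show that an irreducible piece has
 \begin{equation}\label{eq-tw}
  \tw(\Pi)+1 \leq c'\sqrt{t} \quad \text{when } t \geq 1,
 \end{equation}
 where $c' = c'(h,k,\ell)$. To do so, we encode the labels. Let
 $q = h+\ell k$, and number the pairs $(\tau,i)$, where $\tau$ is a label
 and $1 \leq i \leq k$, by $j = 1,\ldots,\ell k$. Given a labelled graph
 $\Gamma$, form an unlabelled graph $\Gamma^+$ as follows. For each
 $j=(\tau,i)$, add a new clique of order $q+j$, and join one of its
 vertices, $z_j$, to all vertices with label $\tau$. For a labelled graph
 $O$ with $V(O) \subset \{1,\ldots,k\}$, form $O^*$ in the same way,
 except that $z_j$ is joined to no vertex of $O$ other than $i$, and to
 $i$ only if it has label $\tau$. If $O$ is a labelled minor of $\Gamma$,
 then $O^*$ is a minor of $\Gamma^+$.

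 The converse holds when $\Gamma$ has no $K_h$ minor. In that case
 $\Gamma$ and the $z_j$ span a graph with no $K_q$ minor. A model of a
 clique restricts to a model in a single block. So, by downward induction
 on $j$, the branch sets of the $j$th added clique of $O^*$ contain
 exactly one vertex each from the $j$th added clique of $\Gamma^+$. In
 particular, the branch sets of $V(O)$ lie in $\Gamma$. Suppose that $i$
 has label $\tau$, and let $j=(\tau,i)$. The branch set of $z_j$ has a
 neighbor in $\Gamma$, so it contains the vertex $z_j$ of $\Gamma^+$. It
 therefore contains the interior of a path through $\Gamma$ from $z_j$ to
 the branch set of $i$. Adding this interior to the branch set of $i$
 gives that set a vertex with label $\tau$. These interiors are disjoint
 for different $j$, so $O$ is a labelled minor of $\Gamma$.

 Now $\Pi$ and the $z_j$ span a graph with no $K_q$ minor. Together with
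 the set $B \cup \{z_1,\ldots,z_{\ell k}\}$ it forms a piece, and
 $\Gamma^+$ is a host of this piece whenever $\Gamma$ is a host of
 $(\Pi,B)$. If \eqref{eq-tw} fails for a large enough $c'$, then
 Theorem~\ref{thm-irrelevant} gives a vertex $v$ of $\Pi-B$ such that each
 $O^*$ that is a minor of $\Gamma^+$ is a minor of $(\Gamma-v)^+$. By the
 previous paragraph, $\Pi-v$ is a reduction. This proves \eqref{eq-tw}.

 Finally, we show by induction that $|V(\Pi)| \leq M(t-t^{3/4})$ for
 $t \geq 2$. Fix a large $t_0$, depending only on $c'$. By the first part
 of the proof, we can choose $M$ so that this bound holds for
 $2 \leq t \leq t_0$, and so that the lemma holds for $t \leq 1$.

 Let $t>t_0$. By \eqref{eq-tw}, $\Pi$ has a separation $(V_1,V_2)$ with
 $|V_1 \cap V_2| \leq c'\sqrt{t}$, in which $V_1 \setminus V_2$ and
 $V_2 \setminus V_1$ each contain at most $2t/3$ vertices of $B$. Put
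 $B_i = (B \cap V_i) \cup (V_1 \cap V_2)$ and $t_i = |B_i|$. The pieces
 $(\Pi[V_i],B_i)$ are irreducible, since a reduction of either gives a
 reduction of $(\Pi,B)$. For $t_0$ large, we have $2 \leq t_i \leq 3t/4$
 and $t \leq t_1+t_2 \leq t+2c'\sqrt{t}$. Consequently
 $t_1^{3/4}+t_2^{3/4} \geq (4/3)^{1/4}t^{3/4}$, and
 \[
  |V(\Pi)| \leq M\bigl(t + 2c'\sqrt{t} - (4/3)^{1/4}t^{3/4}\bigr)
  \leq M(t-t^{3/4}). \qedhere
 \]
\end{proof}

We also need a standard count of neighborhoods, as in~\cite{Gajarsky}.
Observe first that if every subgraph of a graph $J$ has at most $\kappa$
times as many edges as vertices, then $V(J)$ can be ordered so that each
vertex has at most $2\kappa$ earlier neighbors. Hence
\begin{equation}\label{eq-cliques}
 \begin{gathered}
 J \text{ has at most } 4^\kappa|V(J)| \text{ non-empty cliques,}\\
 \text{each with at most } 2\kappa+1 \text{ vertices.}
 \end{gathered}
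\end{equation}

\begin{lem}\label{lem-traces}
 Let $U$ and $Z \neq \emptyset$ be disjoint sets of vertices in a
 $\kappa$-sparse graph. Call the set of neighbors of $u \in U$ in $Z$ its
 {\em trace}. Then at most $\kappa|Z|$ vertices of $U$ have a trace with
 more than $2\kappa+1$ elements. Moreover, the sum of $|W|+1$ over all
 distinct traces $W$ is at most $c_\kappa|Z|$, where $c_\kappa$ depends
 only on $\kappa$.
\end{lem}

\begin{proof}
 Build a graph $J$ on $Z$ by going through $U$. If the trace of $u$
 contains two vertices that are not yet adjacent in $J$, join one such
 pair and call $u$ {\em used}. The used vertices give a subdivision of $J$
 in our graph. So there are at most $\kappa|Z|$ of them, and $J$ satisfies
 \eqref{eq-cliques}. By sparsity, the traces of the used vertices have
 total size at most $\kappa(\kappa+1)|Z|$. Every other trace is a clique
 of $J$, possibly empty, and both statements follow.
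\end{proof}

Being forcing is a statement about all routings, and there are many of
them. The remaining step is to express it, by Theorem~\ref{thm-wqo}, in
terms of labelled minors of bounded size.

\begin{proof}[Proof of Proposition~\ref{prop-few}]
 If $F$ has a minor in $\cH$, delete all the demands. Otherwise $F$ has no
 $K_h$ minor. Replace the network by a forcing minor for which $|V(F)|$
 plus the number of demands is least. It suffices to find an element of
 $S$ that lies in boundedly many lists of this minor.

 \begin{claim}
  There is $M = M(\cH,\kappa)$ with the following property. Suppose that
  $X \subset V(F)$, and that the lists of all demands with an end in $X$
  lie in a set $T \subset S$ with $|T| \leq 2\kappa+1$. Then
  $|X| \leq M(|B|+1)$, where $B$ is the set of neighbors of $X$ in $F-X$.
 \end{claim}

 To prove this, we may assume that $T \neq \emptyset$. Take as labels the
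 elements of $T$ and the pairs $(c,L)$ with $c \in L \subset T$. A
 {\em $T$-graph} is a labelled graph whose vertex set contains $T$, in
 which each $c \in T$ carries just the label $c$, and the other vertices
 carry only pairs. We read a label $(c,L)$ on a vertex $u$ as a demand
 with ends $u$ and $c$ and list $L$. The $T$-graph is {\em forcing} if,
 however routes for these demands are added to it, the result has a minor
 in $\cH$.

 If a forcing $T$-graph $O$ is a labelled minor of a $T$-graph $\Gamma$,
 then $\Gamma$ is forcing. Indeed, suppose that we are given a routing of
 $\Gamma$. Route each demand of $O$ in the same way as a demand with the
 same label in the corresponding branch set. Each $c \in T$ lies in its
 own branch set, so the routed graph of $O$ is a minor of that of
 $\Gamma$. Also, by Theorem~\ref{thm-wqo}, there are only finitely many
 minimal forcing $T$-graphs. So there is $k = k(\cH,\kappa)$ such that
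 every forcing $T$-graph has, as a labelled minor, a forcing $T$-graph
 with at most $k$ vertices.

 Let $\Pi = F[X \cup B]$, with the demands at $X$ recorded as labels. By
 Lemma~\ref{lem-linear}, it is enough to show that $(\Pi,B)$ has no
 reduction. Suppose that $\Pi'$ is one. Replace $\Pi$ by $\Pi'$ in $F$.
 Keep all the demands that have no end in $X$, and for each label on each
 vertex of $\Pi'$, keep one demand that gave rise to it. This is a smaller
 minor of our network, and we reach a contradiction by showing that it is
 forcing.

 Fix routes for the demands that had no end in $X$. Let $\Gamma$ be the
 graph on $V(F) \cup S$ formed by the original $F$ and these routes, with
 the labels of $\Pi$, and with each $c \in T$ labelled by itself. Then
 $\Gamma$ is a forcing $T$-graph. Every edge of the fixed routes has an
 end in $S$ and no end in $X$, so $\Gamma$ is a host of $(\Pi,B)$.
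 Therefore $\Gamma'$ has either a $K_h$ minor, or a forcing $T$-graph as a
 labelled minor. In both cases $\Gamma'$ is forcing. The fixed routes were
 arbitrary, so the smaller network is forcing. This proves the claim.

 Let $n = |V(F)|$ and $\eta = 1/(2+2Mc_\kappa)$. A graph with $n'$
 vertices and no $K_h$ minor has a balanced separator with at most
 $h^{3/2}\sqrt{n'}$ vertices~\cite{AST}. Applying this recursively, we
 find $Y \subset V(F)$ with $|Y| \leq \eta n$ such that each component of
 $F-Y$ has at most $\omega = \omega(h,\eta)$ vertices. Contract these
 components, keeping all demands, and let $U$ be the set of contracted
 vertices. The shadow of the resulting network is $\kappa$-sparse, and we
 apply Lemma~\ref{lem-traces} to it twice.

 First take $Z=S$. The trace of a component is the union of the lists of
 its demands. So this union has at most $2\kappa+1$ elements for all but
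 at most $\kappa|S|$ components. Set the exceptions aside, and group the
 other components by their traces $W$ on $Z = Y \cup S$. The union $X$ of
 a group satisfies the claim with $T = W \cap S$ and $B = W \cap Y$.
 Summing over the groups, we get
 \[
  n \leq \eta n + \kappa\omega|S| + Mc_\kappa(\eta n + |S|),
 \]
 and so $n \leq 2(\kappa\omega + Mc_\kappa)|S|$.

 By minimality, no two demands have the same ends and list. A demand is
 thus determined by a clique of the shadow and two vertices of that
 clique. By \eqref{eq-cliques}, there are at most
 $4^\kappa(2\kappa+1)^2(n+|S|)$ demands, and each list has at most
 $2\kappa+1$ elements. The sizes of the lists therefore sum to at most
 $N|S|$ for some $N = N(\cH,\kappa)$, and some $b \in S$ lies in at most
 $N$ of them.
\end{proof}

{\em Remark:} Because it uses Theorem~\ref{thm-wqo}, the proof gives no
explicit bound on $A(\cH,p)$ as $p$ grows. It therefore does not decide
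whether Corollary~\ref{cor-poly} extends to all graphs of subexponential
growth, or whether $n^\eps$ in Corollary~\ref{cor-finite} can be replaced
by a power of $\log n$.

\end{document}
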